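\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gomod}{\rightsquigarrow}
\newcommand{\gobymod}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\done}{\hfill\ensuremath{\Box}}
\newenvironment{proof}{\begin{trivlist}\item\textbf{Proof}\ }{\end{trivlist}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\sloppy

\title{Recognizing self-similar spaces\\ by their addresses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
Leinster's Precise Recognition Theorem says which fixed points of a
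self-similarity system are universal solutions.  I give a short proof of the
full theorem, starting from the definitions.  The solvability criterion and
the explicit construction of the universal solution, which support both
directions of the original proof, are not needed.  A short proof that the
self-similar spaces are exactly the compact metrizable ones follows.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A self-similarity system, in the sense of Leinster~\cite{SS1}, prescribes how
each space in a family is to be assembled from finitely many copies of spaces
in that family.  Its universal solution is defined as a terminal coalgebra.
The Precise Recognition Theorem of~\cite{SS2} turns this universal property
into a test: a solution is universal just when its spaces are compact, are
nonempty wherever the equations permit, and are cut by repeated subdivision
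into pieces that shrink to points.

The proof in~\cite{SS2} rests on the existence theory of~\cite{SS1}.  For
necessity, it uses the theorem that a system with a universal solution
satisfies a certain condition~\textbf{S}, then the construction of the
solution from~\textbf{S}, then the analysis of its topology.  For sufficiency,
it obtains terminality in $\Set$ through eight claims based on a recursively
defined family of subsets, and calls on the existence theory again to pass to
$\Top$.  As I recall it, the journal version~\cite{Lei} follows the same plan,
and I know of no other proof in this generality.

All of this can be bypassed.  Each element of a coalgebra has at least one
`address', an infinite chain of pieces containing it~(\S\ref{sec:cells}).  If
the pieces of a solution $J$ shrink to points, then each address names a point
of $J$, and the unique map into $J$ sends an element to the point named by any
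of its addresses.  Flatness makes this well-defined, and compactness of the
space of addresses makes it continuous.  Conversely, if $J$ is terminal, then
everything required can be read off from the maps into $J$ from two simple
coalgebras~(\S\ref{sec:recognition}).  The other principal result
of~\cite{SS2}, which identifies the self-similar spaces, is deduced
in~\S\ref{sec:spaces}.

The raw materials are not mine.  Chains, resolutions, the closed pieces and
Lemmas~\ref{lem:equality} and~\ref{lem:closed} come from~\cite{SS1,SS2}, and
to my recollection both of the test coalgebras also occur in Leinster's
existence theory.  Mapping by addresses generalizes the binary-expansion proof
of Freyd's theorem on the interval~\cite{Fre}, sketched in~\cite[\S1]{SS1}.
The address map is a standard tool for fractals~\cite{Hut,Kam,Kig}, and was
treated coalgebraically by Hasuo, Jacobs and Niqui~\cite{HJN}.  Related
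existence theorems have been proved for accessible categories~\cite{KMV} and
for metric spaces glued at finitely many points~\cite{RM}.  What I believe to
be new is the derivation of the shrinking property from terminality alone, and
the direct proof of terminality in $\Top$ by Lemmas~\ref{lem:addresses}
and~\ref{lem:overlap}.

No result of~\cite{SS1,SS2,Lei} is assumed.  Beyond elementary category theory
and topology, I use Urysohn's metrization theorem and, in~\S\ref{sec:spaces},
Lambek's Lemma.  Compact spaces are not assumed to be Hausdorff.


\section{Cells and addresses}
\label{sec:cells}

We first recall the definitions from~\cite{SS1}.

Let $\A$ be a small category.  The tensor product $Y \otimes X$ of functors
$Y\colon \A^\op \to \Set$ and $X\colon \A \to \Set$ is the quotient of
$\sum_b Yb \times Xb$ by the identifications $yg \otimes x = y \otimes gx$,
for $g$ an arrow of $\A$.  Call $X$ \demph{nondegenerate} if $- \otimes X$
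preserves finite connected limits.  Representables are nondegenerate, since
$Y \otimes \A(b, -) \cong Yb$.  So is any sum of nondegenerate functors, since
sums commute with connected limits in $\Set$.  A functor $X\colon \A \to \Top$
is \demph{nondegenerate} if its underlying $\Set$-valued functor is, and every
map $Xf$ is closed.

For a functor $M\colon \A^\op \times \A \to \Set$, write $m\colon b \gomod a$
to mean $m \in M(b, a)$, and write $fm$ and $mg$ for the two actions.  The
pair $(\A, M)$ is a \demph{self-similarity system} if each $M(b, -)$ is
nondegenerate and, for each $a$, there are only finitely many diagrams
$c \to b \gomod a$.  Fix such a system.

For $X\colon \A \to \Top$, put $(M \otimes X)a = M(-, a) \otimes X$,
topologized as a quotient of the finite sum $\sum_{m\colon b \gomod a} Xb$.  A
\demph{coalgebra} is a nondegenerate $X\colon \A \to \Top$ with a natural
transformation $\xi\colon X \to M \otimes X$.  A \demph{map}
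$h\colon (X, \xi) \to (J, \gamma)$ is a natural transformation satisfying
$\gamma \circ h = (M \otimes h) \circ \xi$, and a \demph{universal solution}
is a terminal coalgebra.  A \demph{fixed point} is a coalgebra $(J, \gamma)$
with $\gamma$ invertible.  In that case we write $\psi = \gamma^{-1}$, and
define $\psi_m\colon Jb \to Ja$ by $\psi_m(t) = \psi(m \otimes t)$.

\begin{lemma}
\label{lem:equality}
Let $X\colon \A \to \Set$ be nondegenerate and $Y\colon \A^\op \to \Set$
arbitrary.  Let $(y, x) \in Yb \times Xb$ and $(y', x') \in Yb' \times Xb'$.
Then $y \otimes x = y' \otimes x'$ if and only if there are arrows
$g\colon c \to b$ and $g'\colon c \to b'$ and an element $z \in Xc$ with
\[
yg = y'g', \qquad gz = x, \qquad g'z = x'.
\]
\end{lemma}

\begin{proof}
`If' is clear.  For `only if', view $y$ and $y'$ as maps
$\A(-, b) \to Y \leftarrow \A(-, b')$.  Their pullback $Q$ consists of the
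pairs $(g, g')$ with $yg = y'g'$.  By nondegeneracy, $Q \otimes X$ is the
pullback of $Xb \to Y \otimes X \leftarrow Xb'$, so $(x, x')$ comes from some
element $(g, g') \otimes z$.  \done
\end{proof}

\begin{lemma}
\label{lem:closed}
Let $X\colon \A \to \Top$ be nondegenerate and $m\colon b \gomod a$.  Then
$m \otimes -\colon Xb \to (M \otimes X)a$ is a closed map.  In particular, the
maps $\psi_m$ of a fixed point are closed.
\end{lemma}

\begin{proof}
Let $C \subseteq Xb$ be closed.  By Lemma~\ref{lem:equality}, the inverse
image of $m \otimes C$ in the summand indexed by $m'$ is the union of the
closed sets $(Xg')\bigl((Xg)^{-1} C\bigr)$ over the finitely many pairs
$(g, g')$ with $mg = m'g'$.  \done
\end{proof}

Write $P_n a$ for the finite set of \demph{chains}
\[
w = \bigl(a_n \gobymod{m_n} \cdots \gobymod{m_2} a_1 \gobymod{m_1} a_0 = a\bigr)
\]
of length $n$ into $a$, and $Pa$ for the set of infinite chains into $a$.
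(These are the objects of $\mathcal{I}_n a$ and $\mathcal{I}a$ in~\cite{SS2}.)
We list the terms of a chain in the order $m_1, m_2, \ldots$, denote
concatenation by juxtaposition, and write $\alpha|n$ for the first $n$ terms
of $\alpha \in Pa$.  As the limit of the finite discrete spaces $P_n a$, the
space $Pa$ is compact and metrizable.  The clopen sets
$[w] = \{\alpha : \alpha|n = w\}$, for $w \in P_n a$ and $n \in \nat$, form a
basis.  A functor $J$ is \demph{occupied} if $Ja \neq \emptyset$ whenever
$Pa \neq \emptyset$.

Let $(X, \xi)$ be a coalgebra and $x \in Xa$.  A \demph{resolution} of $x$
along a finite or infinite chain $(m_1, m_2, \ldots)$ is a sequence of
elements $x_i \in Xa_i$ with $x_0 = x$ and $\xi(x_{i-1}) = m_i \otimes x_i$ for
each term $m_i$.  For a finite chain $w$, the \demph{cell} $X_w \subseteq Xa$
is the set of elements having a resolution along $w$.  The empty chain has
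cell $Xa$, and
\[
X_{mw} = \xi^{-1}(m \otimes X_w),
\]
so every cell is closed, by Lemma~\ref{lem:closed} and induction.  In a fixed
point,
\[
J_w = \psi_w(Ja_n), \qquad \text{where } \psi_w = \psi_{m_1} \cdots \psi_{m_n}.
\]

For $\alpha \in Pa$, the cells $X_{\alpha|n}$ decrease with $n$.  Put
$X_\alpha = \bigcap_n X_{\alpha|n}$, and call $\alpha$ an \demph{address} of
$x$ if $x \in X_\alpha$.  By repeatedly choosing representatives, we see that
every element has a resolution along some infinite chain, and so has an
address.

\begin{lemma}[Closed sets of addresses]
\label{lem:addresses}
If $X$ is a coalgebra and $C \subseteq Pa$ is closed, then
$\bigcup_{\alpha \in C} X_\alpha$ is closed in $Xa$.
\end{lemma}

\begin{proof}
The set
\[
R = \{(\alpha, x) : x \in X_\alpha\}
  = \bigcap_{n \in \nat}\ \bigcup_{w \in P_n a} [w] \times X_w
\]
is closed in $Pa \times Xa$.  Since $Pa$ is compact, projection to $Xa$ is a
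closed map.  Apply it to $R \cap (C \times Xa)$.  \done
\end{proof}

\begin{lemma}[Overlapping cells]
\label{lem:overlap}
Let $X$ be a coalgebra, $J$ an occupied fixed point, and $w, w' \in P_n a$
with $n \geq 1$.  If $X_w$ meets $X_{w'}$ then $J_w$ meets $J_{w'}$.
\end{lemma}

\begin{proof}
Put $Y = M^{\otimes n}(-, a)$, where tensor powers are formed by the rule
$(M \otimes N)(c, a) = M(-, a) \otimes N(c, -)$.  The chain $w$ gives an
element $y = m_1 \otimes \cdots \otimes m_n$ of $Ya_n$, and likewise $w'$
gives an element $y'$.  By associativity of $\otimes$, iterating $\xi$ and
$\psi$ gives functions
\[
\xi^{(n)}\colon Xa \to Y \otimes X,
\qquad
\psi^{(n)}\colon Y \otimes J \to Ja.
\]
If $x$ has resolutions $(x_i)$ along $w$ and $(x'_i)$ along $w'$, then
$y \otimes x_n = \xi^{(n)}(x) = y' \otimes x'_n$.  So
Lemma~\ref{lem:equality} provides arrows $g, g'$ with $yg = y'g'$, whose
common domain $c$ has $Xc \neq \emptyset$.  An element of $Xc$ has an address
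and $J$ is occupied, so there is some $t \in Jc$.  Then
$y \otimes gt = y' \otimes g't$, and applying $\psi^{(n)}$ gives
$\psi_w(gt) = \psi_{w'}(g't)$.  \done
\end{proof}

The last lemma is a standard piece of general topology.

\begin{lemma}
\label{lem:metrizable}
If $\pi\colon Pa \to S$ is a closed continuous surjection, then $S$ is
metrizable.
\end{lemma}

\begin{proof}
The space $S$ is compact and its points are closed, so the fibres of $\pi$ are
compact.  For each of the countably many clopen sets $U \subseteq Pa$, let
$U^* = S \setminus \pi(Pa \setminus U)$; this is the open set of points whose
fibre lies in $U$.  Given an open set $V \subseteq S$ and $s \in V$, there is
a clopen $U$ with $\pi^{-1}\{s\} \subseteq U \subseteq \pi^{-1}V$, and then
$s \in U^* \subseteq V$.  So the sets $U^*$ form a basis.  If
$V = S \setminus \{s'\}$, then $U^*$ and $(Pa \setminus U)^*$ are disjoint
neighbourhoods of $s$ and $s'$.  Urysohn's theorem, that a second countable
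compact Hausdorff space is metrizable~\cite[IX.2.9]{Bou}, now applies.  \done
\end{proof}


\section{The recognition theorems}
\label{sec:recognition}

Here is Leinster's theorem, with $J_w$ standing for
$\psi_{m_1} \cdots \psi_{m_n}(Ja_n)$ as above.

\begin{thm}[Precise Recognition Theorem]
\label{thm:precise}
For a fixed point $(J, \gamma)$ of a self-similarity system $(\A, M)$, these
three statements are equivalent:
\begin{enumerate}
\item $(J, \gamma)$ is a universal solution in $\Top$
\item $J$ is occupied, and each $Ja$ is compact and has a compatible metric
  with the following property: for every $\varepsilon > 0$ there is
  $n \in \nat$ such that $\diam J_w \leq \varepsilon$ for all $w \in P_n a$
\item $J$ is occupied, each $Ja$ is compact, and
  $J_\alpha = \bigcap_n J_{\alpha|n}$ has at most one point for every infinite
  chain $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
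Plainly (b) implies (c).  We prove the three implications
(a)$\,\Rightarrow\,$(c), (c)$\,\Rightarrow\,$(b) and (c)$\,\Rightarrow\,$(a).

\paragraph*{(a)$\,\Rightarrow\,$(c)}
Suppose that $J$ is terminal.

\paragraph*{Claim 1}
Along each infinite chain $\alpha = (m_1, m_2, \ldots)$ there is exactly one
resolution in $J$.  In particular, $J$ is occupied.

\paragraph*{Proof}
Give $F = \sum_{n \in \nat} \A(a_n, -)$ the discrete topology, so that it is
nondegenerate, and let $e_n \in Fa_n$ be the identity in the $n$th summand.
By the Yoneda Lemma, a natural transformation out of $F$ is specified by
freely choosing the images of the $e_n$.  So
$e_n \mapsto m_{n+1} \otimes e_{n+1}$ makes $F$ a coalgebra, and a coalgebra
map $F \to J$ amounts to a sequence of points $t_n \in Ja_n$ with
$\gamma(t_n) = m_{n+1} \otimes t_{n+1}$.  There is exactly one such map.

\paragraph*{Claim 2}
Each $Ja$ is compact.

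\paragraph*{Proof}
Splitting off the first term of a chain gives a homeomorphism
$Pa \cong \sum_{m\colon b \gomod a} Pb$.  Make $P$ a functor by
$f(m\beta) = (fm)\beta$.  Each $Pf$ is a continuous map of compact Hausdorff
spaces, hence closed.  As a $\Set$-valued functor,
$P \cong \sum_b \sum_{\beta \in Pb} M(b, -)$, so $P$ is nondegenerate.  The
quotient maps $m\beta \mapsto m \otimes \beta$ therefore make $P$ a coalgebra,
and there is a coalgebra map $p\colon P \to J$.  The successive tails of
$\alpha \in Pa$ form a resolution of $\alpha$ along $\alpha$, so their images
form a resolution of $p(\alpha)$ along $\alpha$.  Now any $t \in Ja$ has a
resolution along some $\alpha \in Pa$, and then $t = p(\alpha)$ by Claim~1.
So $Ja$ is a continuous image of $Pa$.

\paragraph*{Claim 3}
The points of each $Ja$ are closed.

\paragraph*{Proof}
Let $(t_n)$ be a resolution of $t$ along an infinite chain
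$\alpha = (m_1, m_2, \ldots)$.  Since $\psi_{m_{n+1}}$ is closed and sends
$t_{n+1}$ to $t_n$, we have
\[
\overline{\{t_n\}} \subseteq \psi_{m_{n+1}}\Bigl(\overline{\{t_{n+1}\}}\Bigr).
\]
Starting from any $s \in \overline{\{t\}}$ and lifting step by step, we obtain
a resolution of $s$ along $\alpha$.  So $s = t$ by Claim~1.

\medskip
Finally, let $t \in J_\alpha$, and write $\alpha = m\beta$ with
$m\colon b \gomod a$.  The sets $\psi_m^{-1}\{t\} \cap J_{\beta|n}$ are
nonempty, decreasing, and closed by Claim~3.  By Claim~2 they have a common
point, so $t = \psi_m(t_1)$ for some $t_1 \in J_\beta$.  Repeating this gives
a resolution of $t$ along $\alpha$.  By Claim~1, at most one point has such a
resolution.

\paragraph*{(c)$\,\Rightarrow\,$(b)}
Suppose that (c) holds, and let $\alpha \in Pa$.  Each object $a_n$ of
$\alpha$ has an infinite chain into it, so $Ja_n \neq \emptyset$.  The closed
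sets $J_{\alpha|n}$ are thus nonempty, and by compactness and~(c) their
intersection is a single point $\pi(\alpha)$.  This defines functions
$\pi\colon Pa \to Ja$, and clearly
\begin{equation}
\label{eq:pi}
\pi(m\beta) = \psi_m \pi(\beta).
\end{equation}

Each $\pi$ is surjective, because every point has an address, and closed, by
Lemma~\ref{lem:addresses}.  It is also continuous: by compactness, an open
neighbourhood of $\pi(\alpha)$ contains some $J_{\alpha|n}$, and so contains
the image of $[\alpha|n]$.  Hence $Ja$ is metrizable, by
Lemma~\ref{lem:metrizable}.  Choose any compatible metric.  By~\eqref{eq:pi}
and surjectivity, $J_w = \pi([w])$ for every finite chain $w$, so the property
required in~(b) is just the uniform continuity of $\pi$ on the compact space
$Pa$.

\paragraph*{(c)$\,\Rightarrow\,$(a)}
Keep the continuous maps $\pi$ just defined, and let $(X, \xi)$ be a
coalgebra.  If $\alpha$ and $\beta$ are addresses of the same $x \in Xa$,
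then by Lemma~\ref{lem:overlap} the decreasing closed sets
$J_{\alpha|n} \cap J_{\beta|n}$ are nonempty.  By compactness $J_\alpha$ meets
$J_\beta$, that is, $\pi(\alpha) = \pi(\beta)$.  So we may define
$h\colon Xa \to Ja$ by
\[
h(x) = \pi(\alpha) \quad \text{for any address $\alpha$ of $x$.}
\]

For closed $D \subseteq Ja$, the set
$h^{-1}D = \bigcup_{\alpha \in \pi^{-1}D} X_\alpha$ is closed by
Lemma~\ref{lem:addresses}.  So $h$ is continuous.

If $\xi(x) = m \otimes y$ and $\beta$ is an address of $y$, then $m\beta$ is
an address of $x$.  So by~\eqref{eq:pi},
\begin{equation}
\label{eq:h}
\xi(x) = m \otimes y
\quad\Longrightarrow\quad
h(x) = \psi_m h(y).
\end{equation}
For an arrow $f$ out of $a$ we then have $\xi(fx) = fm \otimes y$, giving
$h(fx) = \psi_{fm} h(y) = f\psi_m h(y) = f h(x)$.  Thus $h$ is natural,
and~\eqref{eq:h} says that it is a map of coalgebras.

Any coalgebra map $X \to J$ preserves resolutions, so sends $X_\alpha$ into
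$J_\alpha = \{\pi(\alpha)\}$.  It must therefore be $h$.  \done
\end{proof}

The form of the theorem most used in the examples of~\cite{SS2} follows just
as it does there.

\begin{cor}[Crude Recognition Theorem]
Let $J$ be a fixed point of a system $(\A, M)$ with $\A$ finite.  If the
spaces $Ja$ are nonempty and compact, and have compatible metrics making every
$\psi_m$ a contraction, then $J$ is a universal solution.
\end{cor}

\begin{proof}
The finitely many maps $\psi_m$ have a common Lipschitz constant
$\lambda < 1$.  So $\diam J_w \leq \lambda^n \max_b \diam Jb$ for every chain
$w$ of length $n$, and Theorem~\ref{thm:precise}(b) holds.  \done
\end{proof}


\section{Which spaces are self-similar}
\label{sec:spaces}

A space is \demph{self-similar} if it is homeomorphic to a value $Ja$ of the
universal solution of some self-similarity system.  The construction below is
a variant of the one in~\cite[\S3]{SS2}, with covers of small mesh in place of
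separating sequences.  If I remember correctly, taking the closed sets
themselves as objects is also done in~\cite{Lei}.

\begin{thm}[Leinster]
The self-similar spaces are precisely the compact metrizable spaces.
\end{thm}

\begin{proof}
First note that for any system, $M \otimes X$ is nondegenerate whenever
$X\colon \A \to \Top$ is.  Indeed, $- \otimes (M \otimes X)$ is the composite
of $- \otimes M$ and $- \otimes X$, both of which preserve finite connected
limits.  Also, the image under $(M \otimes X)f$ of a closed set $D$ is the
finite union of the sets $fm \otimes \{x : m \otimes x \in D\}$, which are
closed by Lemma~\ref{lem:closed}.  Lambek's Lemma~\cite{Lam} states that a
terminal coalgebra for an endofunctor has invertible structure map.  So a
universal solution is a fixed point, and its values are compact and metrizable
by Theorem~\ref{thm:precise}.

Conversely, let $S$ be a compact metric space.  If $S$ is empty, take $\A$ to
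be the terminal category and $M$ to be empty.  Otherwise, define finite covers
$\A_n$ of $S$ by nonempty closed sets, starting with $\A_0 = \{S\}$.  Given
$\A_n$, express each of its members as a finite union of closed sets of
diameter at most $1/(n+1)$, and let $\A_{n+1}$ consist of all nonempty
intersections of one or more of the sets used.  Order each $\A_n$ by inclusion
and put $\A = \sum_n \A_n$.  Let $M(W, V)$ have one element if $W \subseteq V$
with $V \in \A_n$ and $W \in \A_{n+1}$ for some $n$, and none otherwise.  The
finiteness condition is clear.  Define $J\colon \A \to \Top$ by $JV = V$, with
arrows acting as inclusions.

If a nonempty set lies in some member of $\A_n$, then it lies in a least one.
Consequently each $M(W, -)$ is empty or representable.  For the same reason,
$J \cong \sum_{n} \sum_{s \in S} \A(V_{n,s}, -)$ as a $\Set$-valued functor,
where $V_{n,s}$ is the least member of $\A_n$ containing $s$.  The inclusions
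are closed maps, so $(\A, M)$ is a self-similarity system and $J$ is
nondegenerate.

The inclusions $W \subseteq V$ induce a natural transformation
$\psi\colon M \otimes J \to J$.  Its component at $V \in \A_n$ is surjective,
because $V$ is a union of members of $\A_{n+1}$.  It is injective, because the
copies of a point in two such members $W$ and $W'$ are both identified with
its copy in $W \cap W'$.  Its domain is compact and its codomain Hausdorff, so
it is a homeomorphism.

Thus $(J, \psi^{-1})$ is a fixed point with nonempty compact values.  A chain
of length $k \geq 1$ into $V \in \A_n$ has as its cell a member of $\A_{n+k}$,
of diameter at most $1/k$.  By Theorem~\ref{thm:precise}, $J$ is the universal
solution, and $JS = S$.  \done
\end{proof}


\end{document}
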